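\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,euscript,dsfont}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\EuScript F}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\td}{\mathrm{td}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The Atiyah class, a determinant and the Riemann-Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Markarian's form of the Riemann-Roch theorem for smooth varieties and complex manifolds. The Todd class is found by evaluating one algebra homomorphism on forms of top degree, where it is a determinant. This step uses only the functoriality of the Atiyah class and the Leibniz rule.
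\end{abstract}

\section*{Introduction}

Answering a question of Feigin, Markarian \cite{M} showed that the Todd class is the density of an invariant integral on the Hochschild chain complex. How much does one need to know in order to compute this density? The proof of Proposition \ref{td} shows that it is enough to translate one function.

Let $X$ be smooth of dimension $n$, let $\Fc$ be the derived restriction of $\Oc_\Delta$ to the diagonal, and let $\E\colon\Fc\to\bigoplus_i\Omega^i[i]$ be the Hochschild-Kostant-Rosenberg isomorphism. A perfect complex $E$ has a class $\Ch(E)\colon\Oc\to\Fc$, and duality provides a morphism $\Td\colon\Fc\to\Omega^n[n]$. The Riemann-Roch theorem of \cite{M} (Theorem 4 with Propositions 5 and 6 there) consists of three identities:
\[
\chi(E)=\int\Td\circ\Ch(E),\qquad
\E\circ\Ch(E)=\ch(E),\qquad
\Td=\pi\circ(\td\wedge\cdot\,)\circ\E .
\]
Here $\pi$ is the projection to $\Omega^n[n]$, and $X$ is assumed proper only in the first identity. We prove all three in the same generality. The first two are formal, and the difficulty lies in the third.

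The reduction of Riemann-Roch to a class on the diagonal is that of Toledo and Tong, who computed this class with \v{C}ech cocycles \cite{TT,OTT}; see also \cite{GTZ}. Markarian makes $T[-1]$ a Lie algebra, identifies its enveloping algebra with the Hochschild cochain complex, writes the invariant vector fields in exponential coordinates, and solves the equation of invariance by computing their adjoints. This method is worked out in detail by Ramadoss \cite{R} and generalized by Calaque and Grivaux \cite{CG}. Kondyrev and Prikhodko \cite{KP} obtain the Todd class by comparing two formal group structures on the derived loop space, and Yu \cite{Y} obtains it by homological perturbation. The shortest earlier determination of the class that we know is Grivaux's \cite{G}. It rests on Kashiwara's functoriality theorems for Hochschild classes \cite[Ch.~5]{KS} and on Riemann-Roch for closed embeddings, which it proves by deformation to the normal cone. For other routes to the formula $\chi(E)=\int\ch(E)\,\td$ see \cite{F,N,CS}.

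We use none of this machinery. The idea is best seen in the analogy of \cite{M}, on which the proof does not depend. Think of $\Fc$ as the functions on a group with $n$ odd coordinates and of $\Td$ as the invariant integral. The product of all the coordinates is the delta function of the unit, and its integral is $1$. A translation is an algebra homomorphism, so it takes this product to the delta function of another point, multiplied by a Jacobian determinant. The integral is still $1$. Hence the density at that point is the inverse of the determinant, and there is no equation to solve.

The classes $\Ch$ and $\Td$ and the invariance of $\Td$ are taken from \cite{M}. The two derivations $a$ and $b$ below correspond to the two ``connections'' of \cite{R}. Our formula for the Jacobian is a counterpart of the classical formula for the derivative of the exponential map; for supergroups see \cite{DP}. What we believe to be new is the evaluation of the invariance on forms of top degree, together with the direct derivation of the Jacobian from $a+b=\at(\Fc)$ in Lemma \ref{top}.

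Section \ref{calc} contains standard facts about the Atiyah class, with proofs. Section \ref{RR} proves the three identities. The classical results that we quote are collected in Theorem \ref{serre}; none of them involves a characteristic class.

\subsection*{Notations}

\noindent
$X$ has pure dimension $n$. It is either a smooth variety over a field $k$ in which $n!$ is invertible, or a complex manifold. In the second case $k=\mathbb C$ and ``proper'' means compact.

\smallskip\noindent
$\D(X)$ is the bounded above derived category of all $\Oc$-modules. Tensor products and inverse images are derived. Tensor factors are reordered tacitly, by the Koszul sign rule.

\smallskip\noindent
$\Delta\colon X\to X\times X$ is the diagonal, $\Oc_\Delta=\Delta_*\Oc$, and $p_1$, $p_2$ are the projections.

\smallskip\noindent
A perfect complex $E$ has a dual $E^\vee$, an identity section $\mathds 1\colon\Oc\to E\otimes E^\vee$ and a trace $\Tr\colon E\otimes E^\vee\to\Oc$.

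\smallskip\noindent
$V=\Omega^1[1]$, and $S=\bigoplus_i\Omega^i[i]$ is the algebra of forms, with zero differential. Thus $H^0(S)=\bigoplus_iH^i(\Omega^i)$.

\smallskip\noindent
$\omega=\Omega^n$, the map $\pi\colon S\to\omega[n]$ is the projection, and $m\colon V^{\otimes n}\to\omega[n]$ is the multiplication. Since $n!$ is invertible, $m$ has a section.

\section{Calculus of Atiyah classes}\label{calc}

\subsection{The Atiyah class}

Let $Y$ be smooth and $M\in\D(Y)$. The \emph{Atiyah class} \cite{A,I}
\[
\at(M)\colon M\to\Omega^1_Y[1]\otimes M
\]
is the connecting morphism of the jet sequence $0\to\Omega^1_Y\otimes M\to \mathrm J^1M\to M\to0$. This sequence is functorial, so $\at(M)$ is natural in $M$.

Suppose that the terms of a complex $(P,\partial)$ carry connections, and regard them as one map $\nabla\colon P\to\Omega^1_Y[1]\otimes P$ of degree $-1$. They split the jet sequence termwise, so the connecting morphism is the map of complexes
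\begin{equation}
\at(P)=\partial\nabla+\nabla\partial .
\label{conn}
\end{equation}
This formula fixes our sign convention. It also shows that $\at(\Oc[i])=0$.

\begin{lemma}\label{leib}
\begin{enumerate}
\item $\at(M\otimes N)=\at(M)\otimes\id+\id\otimes\at(N)$.
\item For a map $f\colon Z\to Y$ with $Z$ smooth, $\at(f^*M)$ is $f^*\at(M)$ followed by $f^*\Omega^1_Y\to\Omega^1_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\Oc$-module is a quotient of a direct sum of sheaves $j_!\Oc_U$, with $j\colon U\to Y$ open. Such a sum is flat and has the connection $d$. So we may assume that the terms of $M$ and $N$ are flat and carry connections. Now apply \eqref{conn} to the tensor product connection and to the inverse image connection.
\end{proof}

On $X\times X$ we have $\Omega^1[1]=p_1^*V\oplus p_2^*V$, so the Atiyah class has two components $\at_1$ and $\at_2$. Each is natural and obeys the Leibniz rule. For $M\in\D(X)$ the lemma gives
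\begin{equation}
\at_i(p_i^*M)=p_i^*\at(M),\qquad \at_1(p_2^*M)=0,\qquad \at_2(p_1^*M)=0 .
\label{partial}
\end{equation}

\subsection{Exponentials and determinants}

Let $A$ be one of the commutative algebras $S$ and $S\otimes S$. An \emph{$A$-morphism} from $M$ to $N$ is a morphism $M\to A\otimes N$ in $\D(X)$. We compose and tensor $A$-morphisms by multiplying their coefficients in $A$. They form a symmetric monoidal category, which contains the ordinary morphisms. In particular, $A$-endomorphisms acting on different factors of a tensor product commute. An $A$-morphism from $M$ to $\Oc$ is the same as a morphism $M\to A$.

Each $A$-morphism is a sum of components according to the total form degree in $A$, which we call the \emph{weight}. For example, $\at(M)$ is an $S$-endomorphism of weight one. A product of $n+1$ $S$-endomorphisms of positive weight vanishes. So for such endomorphisms $e^L$ and $\log(\id+L)$ are defined by their series cut off after the $n$-th power, and they obey the usual identities.

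An $S$-endomorphism $L$ of $V$ is an element of $H^0(S\otimes\End\,\Omega^1)$, and the trace of the bundle $\Omega^1$ gives $\tr L\in H^0(S)$. If $J=e^L$ with $L$ of positive weight, put $\det J=e^{\tr L}$. Then
\begin{equation}
m\circ J^{\otimes n}=\det J\cdot m .
\label{det}
\end{equation}
Indeed, an endomorphism of $\Omega^1$, extended as a derivation, acts on $\omega$ by its trace. This is an equality between two maps of complexes $\End\,\Omega^1\otimes V^{\otimes n}\to\omega[n]$. Evaluating it on $L$ gives $m\circ\sum_iL_i=\tr L\cdot m$, where $L_i$ is $L$ acting on the $i$-th factor. The $L_i$ commute, so $J^{\otimes n}=\exp\sum_iL_i$, and \eqref{det} follows.

\subsection{Hochschild homology}

The \emph{Hochschild chain complex} is $\Fc=\Delta^*\Oc_\Delta$. The multiplication of $\Oc_\Delta$ makes it an algebra in $\D(X)$. The adjunction morphism $\varepsilon\colon\Fc\to\Oc$ is the projection to $\mathcal H^0(\Fc)$, and is an algebra homomorphism. Put
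\[
a=\Delta^*\at_1(\Oc_\Delta),\qquad b=\Delta^*\at_2(\Oc_\Delta).
\]
These are morphisms $\Fc\to V\otimes\Fc$, hence $S$-endomorphisms of $\Fc$. Given $c\colon M\to V\otimes M$ and $u\colon V\to A$, we write $c_u$ for the $A$-endomorphism $(u\otimes\id)\circ c$ of $M$. It is additive in both $c$ and $u$.

\begin{lemma}\label{ab}
\begin{enumerate}
\item $a+b=\at(\Fc)$.
\item The morphisms $e^a,e^b\colon\Fc\to S\otimes\Fc$ are multiplicative.
\item $a_ub_v=b_va_u$ for all $u,v\colon V\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Apply the second part of Lemma \ref{leib} to $\Delta$.

{\bf 2.} Naturality for the multiplication $\Oc_\Delta\otimes\Oc_\Delta\to\Oc_\Delta$ and the Leibniz rule show that $a$ and $b$ are derivations. The exponential of a derivation is multiplicative.

{\bf 3.} Apply the naturality of $\at_2$ to the morphism $\at_1(\Oc_\Delta)\colon\Oc_\Delta\to p_1^*V\otimes\Oc_\Delta$. By \eqref{partial}, $\at_2$ acts on the target through the factor $\Oc_\Delta$ alone. So the two compositions of $\at_1(\Oc_\Delta)$ and $\at_2(\Oc_\Delta)$ agree as morphisms $\Oc_\Delta\to p_1^*V\otimes p_2^*V\otimes\Oc_\Delta$. Restrict to the diagonal, apply $u\otimes v$, and multiply in $A$.
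\end{proof}

Let $t_1,\dots,t_n$ be local coordinates on $X$ (\'etale ones in the algebraic case). Near the corresponding part of the diagonal, $\Oc_\Delta$ has the Koszul resolution
\begin{equation}
\Oc_{X\times X}\otimes_k\Lambda(\xi_1,\dots,\xi_n),\qquad \deg\xi_i=-1,\qquad \partial\xi_i=p_2^*t_i-p_1^*t_i .
\label{kos}
\end{equation}

\begin{prop}\label{hkr}
The morphism $\E=\varepsilon e^b\colon\Fc\to S$ is an isomorphism of algebras. In terms of \eqref{kos} it is the substitution $\xi_i\mapsto dt_i$.
\end{prop}

\begin{proof}
It is multiplicative by Lemma \ref{ab}. Locally $\Fc$ is $\Oc_X\otimes_k\Lambda(\xi_1,\dots,\xi_n)$ with zero differential, and $\varepsilon$ kills the $\xi_i$. Give \eqref{kos} the connection for which the monomials in the $\xi_i$ are horizontal. By \eqref{conn}, $b$ is the derivation $\xi_i\mapsto dt_i$. Hence $e^b$ is the substitution $\xi_i\mapsto\xi_i+dt_i$, and $\E$ is as stated. A morphism which is locally an isomorphism is an isomorphism.
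\end{proof}

This is the global form of the isomorphism of \cite{HKR}; compare \cite[Proposition 4.4]{Ca}. Since $\varepsilon\at(\Fc)=0$ by naturality, Lemma \ref{ab} also gives $\E=\varepsilon e^{-a}$. With the sign convention under which Proposition \ref{ch} holds, this is the isomorphism that \cite{M} defines by transposing the symmetrized action of $T[-1]$ through $a$.

\section{The Riemann-Roch theorem}\label{RR}

\subsection{Serre duality}

We quote three classical facts. For the first and the third see \cite[Ch.~III, VII]{H} and \cite{C}, or \cite[Ch.~3, 5]{GH} in the analytic case. For the second see \cite[\S6.7]{EGA} and \cite{Ka}.

\begin{theorem}\label{serre}
\begin{enumerate}
\item There is a unique morphism $\can\colon\Oc_\Delta\to p_2^*\omega[n]$ which is given on every Koszul resolution \eqref{kos} by $\xi_1\cdots\xi_n\mapsto p_2^*(dt_1\cdots dt_n)$.
\item If $X$ is proper and $M$, $N$ are perfect, then $H^*(M)$ is finite-dimensional and $H^*(M\boxtimes N)=H^*(M)\otimes H^*(N)$.
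\item Let $X$ be proper, and let $\gamma\in H^0(\Oc\boxtimes\omega[n])$ be the image under $\can$ of the section $1$ of $\Oc_\Delta$. The trace of Serre duality $\int\colon H^n(\omega)\to k$, extended by zero to the other degrees, satisfies $(\id\otimes\int)\gamma=1\in H^0(\Oc)$.
\end{enumerate}
\end{theorem}

The first statement is the fundamental local isomorphism for the diagonal. The restriction of $\gamma$ to a fibre of $p_1$ is the cohomology class of a point, so the third says that a point has integral one. This fixes the sign of $\int$, on which the sources differ.

Let $E$ be perfect, and let
\[
\eta\colon\Oc_{X\times X}\to\Delta_*(E\otimes E^\vee)=(E\boxtimes E^\vee)\otimes\Oc_\Delta
\]
be adjoint to $\mathds 1$. This means that $\Delta^*\eta\colon\Oc\to E\otimes E^\vee\otimes\Fc$ followed by $\varepsilon$ is $\mathds 1$. As in \cite{M}, define
\[
\Ch(E)=(\Tr\otimes\id)\circ\Delta^*\eta\colon\ \Oc\to\Fc,\qquad
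\Td=\Delta^*\can\colon\ \Fc\to\omega[n].
\]

\begin{theorem}[Riemann-Roch theorem]\label{rr}
For $X$ proper and $E$ perfect, the Euler characteristic $\chi(E)=\sum_i(-1)^i\dim H^i(E)$ satisfies
\[
\chi(E)=\int\Td\circ\Ch(E)=\int\ch(E)\,\td \quad\text{in } k.
\]
\end{theorem}

\begin{proof}
The second equality follows from Propositions \ref{ch} and \ref{td} below, where $\ch$ and $\td$ are defined. The first is the usual Lefschetz argument. Choose a homogeneous basis $e_j$ of $H^*(E)$ and write
\[
\K=(\id\otimes\can)\circ\eta=\sum_je_j\boxtimes f_j,\qquad f_j\in H^*(E^\vee\otimes\omega[n]).
\]
Let $s\in H^*(E)$. The contraction of $\eta$ with $p_2^*s$ is the element $s$ of $H^*(p_1^*E\otimes\Oc_\Delta)=H^*(E)$, that is, $p_1^*s\otimes1$. Applying $\can$ gives
\[
\sum_je_j\boxtimes\langle f_j,s\rangle=p_1^*s\cdot\gamma ,
\]
and applying $\id\otimes\int$ gives $\sum_je_j\int\langle f_j,s\rangle=s$. In particular $\int\langle f_j,e_j\rangle=1$ for every $j$. Since $\Td\circ\Ch(E)=(\Tr\otimes\id)\circ\Delta^*\K$ and $\deg f_j=-\deg e_j$, we get
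\[
\int\Td\circ\Ch(E)=\sum_j(-1)^{\deg e_j}\int\langle f_j,e_j\rangle=\chi(E).\qedhere
\]
\end{proof}

From now on $X$ need not be proper.

\subsection{The Chern character}

\begin{definition}
The \emph{Chern character} of a perfect complex $E$ is the trace of $e^{\at(E)}$:
\[
\ch(E)=\Tr\circ(e^{\at(E)}\otimes\id)\circ\mathds 1\in H^0(S).
\]
\end{definition}

\begin{prop}\label{ch}
$\E\circ\Ch(E)=\ch(E)$.
\end{prop}

\begin{proof}
Apply the naturality of $\at_2$ to $\eta$, and that of $\at$ to $\mathds 1$. By the Leibniz rule and \eqref{partial},
\[
(\at(E^\vee)+b)\circ\Delta^*\eta=0,\qquad(\at(E)+\at(E^\vee))\circ\mathds 1=0 .
\]
Each operator here acts on its own tensor factor, so they all commute. Therefore
\[
\varepsilon e^b\circ\Delta^*\eta=\varepsilon e^{-\at(E^\vee)}\circ\Delta^*\eta=e^{-\at(E^\vee)}\circ\mathds 1=e^{\at(E)}\circ\mathds 1 .
\]
Now apply $\Tr$.
\end{proof}

\subsection{The Todd class}

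Let $R=\at(V)$. By the Leibniz rule it is the same element of $H^0(S\otimes\End\,\Omega^1)$ as $\at(\Omega^1)$.

\begin{definition}\label{todd}
The \emph{Todd class} of $X$ is
\[
\td=\det\frac{R}{e^R-1}=\exp\sum_i\lambda_i\tr R^i,\qquad\text{where}\quad\sum_i\lambda_it^i=\log\frac{t}{e^t-1}.
\]
\end{definition}

If $\operatorname{char}k=n+1$, the denominator of $\lambda_n$ vanishes in $k$. This formula, like the one in \cite{M}, then defines $\td$ only in weights less than $n$. The proof below covers this case as well and supplies the missing component; see the final remark.

\begin{prop}\label{td}
The morphism $\Td$ is the composition
\[
\Fc\xrightarrow{\ \E\ }S\xrightarrow{\ \td\wedge\cdot\ }S\xrightarrow{\ \pi\ }\omega[n].
\]
\end{prop}

\begin{proof}
Put $T=\Td\circ\E^{-1}\colon S\to\omega[n]$. Multiplication followed by $\pi$ is a perfect pairing $S\otimes S\to\omega[n]$, so $T=\pi\circ(\tau\wedge\cdot\,)$ for a unique $\tau\in H^0(S)$. We must find $\tau$. The restriction of $T$ to $\omega[n]$ is an endomorphism of a shifted line bundle, so it can be computed locally. By Proposition \ref{hkr} and the first part of Theorem \ref{serre}, it is the identity.

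Since $\at_1(p_2^*\omega[n])=0$, naturality for $\can$ gives $\Td\circ a=0$, and so $\Td\circ e^a=\Td$. In terms of the \emph{translation}
\[
G=(\id\otimes\E)\circ e^a\circ\E^{-1}\colon\ S\to S\otimes S
\]
this reads
\begin{equation}
(\id\otimes T)\circ G=1\otimes T\colon\ S\to S\otimes\omega[n].
\label{inv}
\end{equation}

We restrict \eqref{inv} to $\omega[n]$. Define $x,y,z\colon V\to S\otimes S$ and $\delta\colon\omega[n]\to S\otimes S$ by
\[
x(v)=v\otimes1,\quad y(v)=1\otimes v,\quad z=y-x,\quad \delta(v_1\cdots v_n)=z(v_1)\cdots z(v_n).
\]
A product of $n+1$ sections of $z(V)$ is zero, so $x(v)\delta=y(v)\delta$. Hence, for local sections $s$ of $S$,
\begin{equation}
(1\otimes s)\,\delta=(s\otimes1)\,\delta,\qquad\text{and clearly}\qquad(\id\otimes\pi)\circ\delta=1\otimes\id .
\label{delta}
\end{equation}
The first identity is an equality of maps of complexes $S\otimes\omega[n]\to S\otimes S$, so it holds also for $s\in H^0(S)$.

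By Lemma \ref{top} below, $G|_{\omega[n]}=(\det J\otimes1)\,\delta$, where $J=(e^R-1)/R$. So \eqref{inv} and \eqref{delta} give
\[
1\otimes\id=(\id\otimes\pi)\circ\bigl((\det J\otimes\tau)\,\delta\bigr)=(\tau\det J)\otimes\id
\]
as morphisms $\omega[n]\to S\otimes\omega[n]$. Since $\omega[n]$ is invertible, $\tau=(\det J)^{-1}=\td$.
\end{proof}

\begin{lemma}\label{top}
We have $G|_{\omega[n]}=(\det J\otimes1)\,\delta$ for an $S$-endomorphism $J$ of $V$ whose component of weight $j$ is $R^j/(j+1)!$ whenever $(j+1)!$ is invertible in $k$.
\end{lemma}

\begin{proof}
We work with $A$-morphisms for $A=S\otimes S$. This is the exterior algebra on $x(V)\oplus z(V)$, so it is bigraded by the degrees in $x$ and in $z$. Both degrees are at most $n$.

First we compute $g=G|_V$ up to degree one in $z$. Put $\alpha=\at(\Fc)$ and $\iota=\E^{-1}|_V$, so that $g=\varepsilon\, e^{b_y}e^{a_x}\iota$. By Lemma \ref{ab}, $a_x$ and $b_y$ commute, and $a_x+b_y=\alpha_x+b_z$. So, if $r!$ is invertible, the component of $g$ of weight $r$ is
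\begin{equation}
\frac1{r!}\,\varepsilon\,(\alpha_x+b_z)^r\,\iota .
\label{binom}
\end{equation}
We have four relations:
\[
\varepsilon\iota=0,\qquad\varepsilon b_z\iota=z,\qquad\varepsilon\alpha_x=0,\qquad\alpha_x\iota=\iota R_x .
\]
The first two hold because $\varepsilon e^b\iota$ is the inclusion of $V$ in $S$. The last two are the naturality of the Atiyah class for $\varepsilon$ and for $\iota$.

The part of $g$ of degree zero in $z$ has weights $r\le n$, and it vanishes because $\varepsilon\alpha_x^r\iota=0$. The part of degree one is a morphism from $V$ to $(S\otimes1)\cdot z(V)\cong S\otimes V$. It therefore equals $z\circ J_x$ for a unique $S$-endomorphism $J$ of $V$, where the subscript places the coefficients in $S\otimes1$. By \eqref{binom}, its component of weight $j+1$ is
\[
\frac1{(j+1)!}\sum_{i=0}^j\varepsilon\,\alpha_x^i\,b_z\,\alpha_x^{j-i}\,\iota
=\frac1{(j+1)!}\,\varepsilon\,b_z\,\iota\,R_x^j
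=z\circ\frac{R_x^j}{(j+1)!}.
\]
So $J$ has the stated components.

By Lemma \ref{ab} and Proposition \ref{hkr}, $G$ is multiplicative. Thus $G\circ m=g^{\otimes n}$ as $A$-morphisms from $V^{\otimes n}$ to $\Oc$. Each of the $n$ factors $g$ has degree at least one in $z$, and $A$ vanishes in degrees above $n$ in $z$. So only the parts of degree one contribute, and \eqref{det} gives
\[
G\circ m=z^{\otimes n}\circ J_x^{\otimes n}=\delta\circ m\circ J_x^{\otimes n}=(\det J\otimes1)\,\delta\circ m .
\]
Since $m$ has a section, we may cancel it.
\end{proof}

\noindent{\bf Remark.}
The equality $\tau=(\det J)^{-1}$ was proved whenever $n!$ is invertible. If $\operatorname{char}k=n+1$, Lemma \ref{top} shows that this class agrees with Definition \ref{todd} in all the weights in which that definition makes sense. In this case we take the component of $(\det J)^{-1}$ of weight $n$ as the missing component of $\td$, and Proposition \ref{td} and Theorem \ref{rr} hold as stated.

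\end{document}
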